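# Fixation with dominance in subdivided populations: failure and validity of Slatkin's bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the fixation probability of an allele with dominance in a system of Wright–Fisher diffusions coupled by symmetric migration. This probability is explicit in the limits of slow and fast migration. A question going back to Slatkin (1981) is whether the two limits bound it at all intermediate migration rates. We show that they do not. For every deleterious allele with non-additive effects, the bounds fail in the island model at all small migration rates, by a factor exponential in the number of demes. Under weak selection they fail at any prescribed migration rate. We compute the leading term of the exponent in both regimes. Under strong selection with partial dominance, they fail on every connected migration graph, even with two demes. In contrast, for advantageous alleles with partial dominance, they hold in the island model once there are enough demes.

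*MSC2020:* Primary 92D10; secondary 60J70, 60K35.

## 1. Introduction

Suppose that a diploid species occupies $n$ demes of equal size, which exchange migrants at rate $m$. A new allele appears in one deme. Its effect on fitness is $s$ in homozygotes and $hs$ in heterozygotes. How does its chance of taking over the whole population depend on $m$?

Two extreme situations are easy to describe. If migrants are very rare, each deme is monomorphic almost all the time, and the allele advances or retreats one deme at a time. If migrants are very frequent, the population behaves as a single randomly mating unit. Both situations lead to closed formulas [7, 8, 12, 15]. For additive effects, $h=1/2$, the formulas agree, and Maruyama's invariance principle [10] states that migration has no influence at all. For $h\neq1/2$ they differ. Slatkin [15] proposed using the two limits as bounds for intermediate migration.

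Later work has approached the intermediate range through approximations and simulations. Cherry [1], Whitlock [16], and Roze and Rousset [13] reduce a population with many demes and weak selection to a one-dimensional diffusion with effective parameters. In our model, this reduction gives a deleterious allele the same exponential rate of decay, $e^{-n|s|}$, at every migration rate. Closest to our work, Lombardo, Gambassi and Dall'Asta [9] found by a mean-field approximation and simulations that the mean fixation *time* under balancing selection can be non-monotone in $m$. We know of no earlier proof or disproof of the bounds for the fixation *probability*.

The answer depends on the sign of $s$.

- **Deleterious alleles.** The bounds fail for every $s<0$ and every $h\ne1/2$. Intermediate migration can make fixation exponentially more likely than in both limits if $h>1/2$, and exponentially less likely if $h<1/2$.
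- **Advantageous alleles.** For $s>0$, $0<h<1$ and any $m$, the bounds hold in the island model with sufficiently many demes.

Our proofs rest on exponential sub- and supermartingales, a method for bounding fixation probabilities that goes back to Moran [11] (see also [2]). We build them from the empirical distribution of the deme frequencies, using correctors as in the perturbed test function method [3]. This makes the errors uniform in time and in the number of demes.

Section 2 introduces the model and states the results. Sections 3, 4 and 5 treat deleterious alleles under rare migration, weak selection and strong selection, respectively. Section 6 treats advantageous alleles, and Section 7 lists remaining questions. Auxiliary proofs are in Appendix A.

## 2. Preliminaries and main results

### 2.1. Notation and preliminaries

Fix $n\ge2$, $s\neq0$, $h\in\mathbb R$ and $m>0$. Let $(a_{ij})$ be a symmetric non-negative matrix whose graph is connected. The *island model* is the case $a_{ij}=1/n$. Put
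$$H(x)=x(1-x),\qquad G(x)=s\big(2hx+(1-2h)x^2\big).$$
In the usual diffusion scaling, the allele frequencies solve
$$dX_i=m\sum_j a_{ij}(X_j-X_i)\,dt+\tfrac12G'(X_i)H(X_i)\,dt+\sqrt{H(X_i)}\,dB_i, \tag{2.1}$$
with independent Brownian motions $B_i$. This system has a unique strong solution in $[0,1]^n$ [14]. Its generator is
$$L=\sum_i\ell_i+m\sum_{i,j}a_{ij}(x_j-x_i)\partial_i,\qquad \ell=\tfrac12H\,(\partial^2+G'\partial),$$
where $\ell_i$ denotes $\ell$ acting on $x_i$.

We write $Y=\sum_ix_i$, $\bar x=Y/n$ and $\langle g\rangle=n^{-1}\sum_ig(x_i)$. The constant configurations are $\mathbf 0$ and $\mathbf 1$. The letters $c,C$ denote positive constants that may change from line to line, and $A\asymp B$ means $cB\le A\le CB$. We often use that a smooth function vanishing at $0$ and $1$ is $H$ times a smooth function. Notation introduced within a proof is local to its section.

For $p\in(0,1]$, start (2.1) from $x^p=(p,0,\dots,0)$ and set
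$$u_m(p)=\mathbb P(X_t\to\mathbf 1).$$
All our estimates are uniform as $p\downarrow0$, which is the case of a new mutant. The low and high migration formulas are
$$u_0(p)=\frac{\int_0^pe^{-G}}{\int_0^1e^{-G}}\cdot\frac{1-e^{-s}}{1-e^{-ns}},\qquad u_\infty(p)=\frac{\int_0^{p/n}e^{-nG}}{\int_0^1e^{-nG}}. \tag{2.2}$$
By *Slatkin's bounds* we mean
$$\min(u_0,u_\infty)\le u_m\le\max(u_0,u_\infty). \tag{SB}$$
This is our formulation of the question in the diffusion setting; we have not checked it against the wording of [15].

The following functions will be used throughout:
$$z_0=\frac{e^{-s}-1}{\int_0^1e^{-G}},\qquad \varphi(x)=1+z_0\int_0^xe^{-G},\qquad \chi=1-\varphi e^{G},\qquad \xi=\frac{\varphi'}{\varphi}-z_0=\frac{z_0\chi}{\varphi e^G}.$$
We have $\varphi>0$, $\ell\varphi=0$ and $\varphi(1)=e^{-s}$. Both $\chi$ and $\xi$ vanish at $0$ and $1$, and
$$u_0(p)=\frac{\varphi(p)-1}{e^{-ns}-1}. \tag{2.3}$$

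The next two lemmas are elementary and are proved in Appendix A.

**Lemma 2.1 (Comparison).** The process $X_t$ converges almost surely to $\mathbf 0$ or $\mathbf 1$. If $U\in C^2([0,1]^n)$ satisfies $U(\mathbf 0)=1<U(\mathbf 1)$ and $LU\ge0$, then
$$u_m(p)\ge\frac{U(x^p)-1}{U(\mathbf 1)-1}.$$
If instead $LU\le0$, the reverse inequality holds. Moreover, $u_m\to u_0$ as $m\to0$, and $u_m\to u_\infty$ as $m\to\infty$.

**Lemma 2.2.** Fix $s<0$ and $h$. Uniformly in $n$ and $p$, we have $u_\infty\le Cu_0$. If $h\le1$, we also have $u_\infty\ge cu_0/n$.

For $h=1/2$ one has $Le^{-sY}=0$, so that $u_m=u_0=u_\infty$. This is Maruyama's principle.

### 2.2. Main results

#### 2.2.1. Deleterious alleles in many demes

Our first result allows any strength of selection and any degree of dominance.

**Theorem 2.3 (Rare migration).** Consider the island model with $s<0$ and $h\in\mathbb R$, and put
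$$\kappa=\int_0^1\frac{1-2x}{x(1-x)}\,\chi(x)\,dx .$$
Then $\kappa$ has the sign of $2h-1$. There are $m_0,C>0$, depending only on $(s,h)$, such that for all $n\ge2$, $m\in(0,m_0]$ and $p\in(0,1]$,
$$\Big|\log\frac{u_m(p)}{u_0(p)}-\kappa\,nm\Big|\le C(m+nm^2).$$

The second allows any migration rate.

**Theorem 2.4 (Weak selection).** Consider the island model with $m>0$ and $h\in[0,1]$, and put
$$\lambda=\frac{(2h-1)\,m}{6(m+1)^2(2m+3)} .$$
There are $s_0,C>0$, depending only on $(m,h)$, such that for all $s\in[-s_0,0)$, $n\ge|s|^{-3}$ and $p\in(0,1]$,
$$\Big|\log\frac{u_m(p)}{u_0(p)}-\lambda\,ns^2\Big|\le Cn|s|^3 .$$

Let $h\neq1/2$. Fix $m$ small enough in Theorem 2.3, or $|s|$ small enough in Theorem 2.4. By Lemma 2.2, there is $c>0$ such that, for all large $n$ and all $p$,
$$\begin{aligned}u_m&\ge e^{cn}\max(u_0,u_\infty)&&\text{if }h>1/2,\\ u_m&\le e^{-cn}\min(u_0,u_\infty)&&\text{if }h<1/2.\end{aligned} \tag{2.4}$$
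In particular, $u_m$ is not monotone in $m$.

#### 2.2.2. Deleterious alleles on a fixed graph

The failure of (SB) requires neither many demes nor the island geometry.

**Theorem 2.5 (Strong selection).** Fix $n\ge2$, $(a_{ij})$, $m>0$ and $h\in(0,1)\setminus\{1/2\}$. There is $c>0$ such that, for all sufficiently negative $s$ and all $p\le1/|s|$,
$$\begin{aligned}u_m(p)&\ge|s|^{c}\max(u_0(p),u_\infty(p))&&\text{if }h>1/2,\\ u_m(p)&\le|s|^{-c}\min(u_0(p),u_\infty(p))&&\text{if }h<1/2.\end{aligned}$$

#### 2.2.3. Advantageous alleles

**Theorem 2.6 (Validity of the bounds).** Consider the island model with $s>0$, and let $0<m<\tilde m<\infty$. If $0<h<1/2$, then for all sufficiently large $n$ and all $p\in(0,1]$,
$$u_0(p)>u_m(p)>u_{\tilde m}(p)>u_\infty(p).$$
If $1/2<h<1$, the same holds with all inequalities reversed.

Combining this with (2.4) and Maruyama's principle gives a classification.

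**Corollary 2.7.** In the island model with $s\ne0$ and $0<h<1$, the following are equivalent:

1. for every $m>0$, (SB) holds for all sufficiently large $n$;
2. $s>0$ or $h=1/2$.

## 3. Deleterious alleles: rare migration

In this section we prove Theorem 2.3. Constants depend only on $(s,h)$. The function $\prod_i\varphi(x_i)$ is harmonic when $m=0$. We correct it to first order in $m$, uniformly in $n$.

### 3.1. One-dimensional correctors

Put $\omega=\varphi^2e^G$ and
$$\tilde\ell w=\varphi^{-1}\ell(\varphi w)=\frac{H}{2\omega}(\omega w')'.$$
For a smooth $g$ vanishing at $0$ and $1$, let $Rg$ be the smooth solution of $\tilde\ell w=g$ with $w(0)=w(1)=0$. It satisfies
$$(Rg)'(1)-(Rg)'(0)=2\int_0^1\frac{\varphi e^Gg}{H}. \tag{3.1}$$
To see this, integrate $\varphi^{-1}(\omega w')'$ by parts, using that $\omega/\varphi=1$ at both endpoints and that $\omega\,(1/\varphi)'=-z_0$ is constant.

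The function $q=(1-1/\varphi)/(1-e^s)$ increases from $0$ to $1$, and
$$\tilde\ell q=0,\qquad q'(0)-q'(1)=z_0>0.$$
Define
$$w_0=R(-\xi),\qquad w_1=R(x\xi),\qquad \zeta=R(-H).$$
Since $\omega\zeta'$ is strictly decreasing, $\zeta$ is positive on $(0,1)$ and $\zeta'(0)>0>\zeta'(1)$. Thus $\zeta\asymp H$. Adding a suitable multiple of $q$ to $\zeta$ gives a function $w_2$ with
$$\tilde\ell w_2=-H,\qquad w_2(0)=0,\qquad w_2'(0)=w_2'(1).$$
Finally, for $\theta\in[0,1]$, set
$$k(\theta)=\int_0^1(2x\theta-\theta^2)\frac{\chi(x)}{H(x)}\,dx,\qquad D_\theta=\theta w_0'+w_1'+k'(\theta)q'.$$
Then $k(0)=0$ and $k(1)=-\kappa$. By (3.1),
$$D_\theta(1)-D_\theta(0)=2z_0\int_0^1(x-\theta)\frac{\chi}{H}\,dx-z_0k'(\theta)=0. \tag{3.2}$$

### 3.2. Proof of Theorem 2.3

The sign of $\kappa$ is established in Lemma A.1. We prove the estimate in three steps.

**Step one: the test functions.** Let $\theta=\langle q\rangle$. For $K,\varepsilon>0$, define
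$$W_\pm=n\Big(\theta\langle w_0\rangle+\langle w_1\rangle+k(\theta)\mp K\langle\zeta\rangle^2\mp\varepsilon\langle w_2\rangle\Big),\qquad U_\pm=e^{mW_\pm}\prod_i\varphi(x_i).$$
Since $\sum_i(\bar x-x_i)=0$,
$$\frac{LU_\pm}{mnU_\pm}=\frac1n\sum_i\tilde\ell_iW_\pm+\langle(\bar x-x)\xi\rangle+\frac mn\sum_i\Big(\tfrac12H(x_i)(\partial_iW_\pm)^2+(\bar x-x_i)\partial_iW_\pm\Big). \tag{3.3}$$
The equations for the correctors give
$$\frac1n\sum_i\tilde\ell_iW_\pm=\langle(x-\theta)\xi\rangle\pm2K\langle\zeta\rangle\langle H\rangle\pm\varepsilon\langle H\rangle+\frac1n\Big\langle H\big(q'w_0'+\tfrac12k''q'^2\mp K\zeta'^2\big)\Big\rangle .$$
The two terms containing $\xi$ add up to $(\bar x-\theta)\langle\xi\rangle$. Both $x-q$ and $\xi$ vanish at the endpoints, so this is $O(\langle H\rangle^2)$. Fix $K$ so large that
$$|(\bar x-\theta)\langle\xi\rangle|\le2K\langle\zeta\rangle\langle H\rangle .$$

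**Step two: the sign of $LU_\pm$.** We have
$$\partial_iW_\pm=D_\theta(x_i)\mp\varepsilon w_2'(x_i)+\langle w_0\rangle q'(x_i)\mp2K\langle\zeta\rangle\zeta'(x_i).$$
This is $O(1+\varepsilon)$. By (3.2) and the choice of $w_2$, it differs from a quantity independent of $i$ by
$$O\big((1+\varepsilon)(H(x_i)+\langle H\rangle)\big).$$
A quantity independent of $i$ contributes nothing to $\sum_i(\bar x-x_i)\partial_iW_\pm$. Hence (3.3) gives, for some $C_1\ge1$,
$$\pm\frac{LU_\pm}{mnU_\pm}\ge\langle H\rangle\Big(\varepsilon-\frac{C_1}{n}-C_1m(1+\varepsilon)^2\Big).$$
Take $\varepsilon=4C_1(1/n+m)$ and $m\le1/(32C_1^2)$. Then $\varepsilon\le8C_1$, and each of $C_1/n+2C_1m$ and $2C_1m\varepsilon^2$ is at most $\varepsilon/2$. Therefore $LU_+\ge0\ge LU_-$.

**Step three: boundary values.** We have $U_\pm(\mathbf 0)=1$ and
$$\log U_\pm(\mathbf 1)=n|s|+\Delta_\pm,\qquad\Delta_\pm=-\kappa nm+O(m+nm^2).$$
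For $m_0$ small, $|\Delta_\pm|\le Cnm\le n|s|/2$. The derivative of $t\mapsto\log(e^t-1)$ is $1+O(1/t)$, so
$$\log\frac{U_\pm(\mathbf 1)-1}{e^{n|s|}-1}=-\kappa nm+O(m+nm^2).$$
The bound on $\partial_1W_\pm$ gives $\log U_\pm(x^p)=\log\varphi(p)+O(mp)$. Since $\varphi(p)-1\asymp p$,
$$U_\pm(x^p)-1=(\varphi(p)-1)(1+O(m)).$$
Lemma 2.1 and (2.3) complete the proof. ∎

## 4. Deleterious alleles: weak selection

In this section we prove Theorem 2.4. Constants depend only on $(m,h)$. Write $d=1-2h$, so that $G'=s\gamma$ with $\gamma(x)=1+d(2x-1)$.

### 4.1. The neutral flow of empirical moments

Let $\theta=\bar x$. For $0\le j\le3$, put $f_j(x)=H(x)(2x-1)^j$ and $A_j=\langle f_j\rangle$. Without selection, $\theta$ has no drift, and the drift of $A_j$ is
$$\big\langle\tfrac12Hf_j''+m(\theta-x)f_j'\big\rangle .$$
The polynomial in brackets is a combination of $1,x,f_0,\dots,f_j$, in which $f_j$ has coefficient $-(j+2)(m+(j+1)/2)$. The drift of $A=(A_0,\dots,A_3)$ therefore has the form $-M(\theta)(A-A^*(\theta))$. Here $M$ and $A^*$ are polynomial in $\theta$, and $M$ is triangular with a constant positive diagonal.

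For $0<\theta<1$, Wright's law $\mathrm{Beta}(2m\theta,2m(1-\theta))$ has mean $\theta$ and is stationary for $\frac12H\partial^2+m(\theta-x)\partial$. So $A^*_j(\theta)$ is the integral of $f_j$ under this law. If $E_\theta$ denotes integration in $x$ under $\mathrm{Beta}(2m\theta+1,\,2m(1-\theta)+1)$, then
$$A_0^*=\frac{2m\,\theta(1-\theta)}{2m+1},\qquad A_j^*=A_0^*\,E_\theta[(2x-1)^j],\qquad E_\theta[2x-1]=\frac{m(2\theta-1)}{m+1}. \tag{4.1}$$

Let $\mathcal P$ be the space of polynomials in $A$ whose coefficients are smooth functions of $\theta\in[0,1]$. On $\mathcal P$, define
$$\mathcal N=-\big(M(\theta)(A-A^*(\theta))\big)\cdot\nabla_A.$$
From $f_1'=6H-1$ and $f_1''=-6(2x-1)$ we obtain
$$\mathcal NA_1=-3(m+1)\big(A_1-E_\theta[2x-1]\,A_0\big). \tag{4.2}$$

**Lemma 4.1.** If $P\in\mathcal P$ vanishes on the curve $A=A^*(\theta)$, then $P=\mathcal N\hat P$ for some $\hat P\in\mathcal P$ that also vanishes on this curve.

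*Proof.* On homogeneous polynomials of degree $r\ge1$ in $A-A^*(\theta)$, the operator $\mathcal N$ acts by a matrix depending smoothly on $\theta$. Each eigenvalue is minus a sum of $r$ diagonal entries of $M$, so this matrix is invertible. ∎

For $S\in\mathcal P$, put
$$y[S](x)=\partial_\theta S+\sum_j(\partial_{A_j}S)\,f_j'(x).$$
Viewing $S$ as a function on $[0,1]^n$, we have $\partial_i(nS)=y[S](x_i)$. Differentiating once more gives
$$\frac{Le^{nS}}{ne^{nS}}=\mathcal NS+\tfrac12\big\langle H\,y[S]\,(y[S]+s\gamma)\big\rangle+O\big(\|S\|_{C^2}A_0/n\big), \tag{4.3}$$
where the norm is taken over $(\theta,A)\in[0,1]\times[-1,1]^4$.

### 4.2. Proof of Theorem 2.4

**Step one: cancellation up to order $s^3$.** Define
$$k(\theta)=-E_\theta[\gamma]=-1-\frac{dm(2\theta-1)}{m+1},\qquad b=\frac{d}{6(m+1)}.$$
Since $|d|\le1$, we have $-2\le k\le-1/(m+1)$. Set
$$S_1=\int_0^\theta k,\qquad S_2=b\,k(\theta)A_1+v(\theta),$$
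where $v$, with $v(0)=0$, is chosen below. Then $\mathcal NS_1=0$, and (4.2) gives
$$\mathcal NS_2+\tfrac12\langle Hk(k+\gamma)\rangle=0. \tag{4.4}$$

Next, $y[S_2]=v'+bk'A_1+bk(6H-1)$. The function
$$P=\tfrac12\big\langle H\,y[S_2]\,(2k+\gamma)\big\rangle$$
belongs to $\mathcal P$, because $y[S_2](2k+\gamma)$ has degree at most three in $x$. We have $E_\theta[2k+\gamma]=k$. By (4.1), $P$ therefore vanishes on $A=A^*$ if we choose
$$v'=-bk'A_1^*-b\,E_\theta\big[(6H-1)(2k+\gamma)\big]. \tag{4.5}$$
Lemma 4.1 then provides $S_3\in\mathcal P$, vanishing on $A=A^*$, such that
$$\mathcal NS_3+P=0. \tag{4.6}$$

**Step two: the value of $v(1)$.** Under the reflection $(\theta,x)\mapsto(1-\theta,1-x)$, the function $H$ is even, while $A_1^*$ and $2k+\gamma+1$ are odd. Also $k'$ is constant, and
$$E_\theta[H]=\frac{4m^2\theta(1-\theta)+2m+1}{(2m+2)(2m+3)}.$$
Integrating (4.5), we find
$$v(1)=b\int_0^1E_\theta[6H-1]\,d\theta=\frac{bm}{(m+1)(2m+3)}=-\lambda .$$

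**Step three: control of the remainder.** The function $\langle H(2k+\gamma)\rangle/k-A_0$ lies in $\mathcal P$ and vanishes on $A=A^*$. By Lemma 4.1 there is $T_1\in\mathcal P$, vanishing there, with
$$\mathcal NT_1+\langle H(2k+\gamma)\rangle/k=A_0. \tag{4.7}$$
Put $T_0=\int_0^\theta2/k$. For $\eta\in\mathbb R$, let
$$S=sS_1+s^2S_2+s^3S_3+\eta s^3(T_0+sT_1).$$
Suppose that $|s|\le1$, $|\eta s|\le1$ and $n\ge|s|^{-3}$. Then $\|S\|_{C^2}=O(|s|)$. Insert $S$ into (4.3) and use (4.4), (4.6) and (4.7). Every remaining term is bounded by $Cs^4\langle H\rangle$, with $C$ independent of $\eta$. Thus
$$\frac{Le^{nS}}{ne^{nS}}=s^4A_0\,\big(\eta+O(1)\big).$$
Fix $\eta_0$ large, and then take $s_0\le1/\eta_0$. The choices $\eta=\pm\eta_0$ give functions $U_\pm=e^{nS}$ with $LU_+\ge0\ge LU_-$.

**Step four: boundary values.** At both $\mathbf 0$ and $\mathbf 1$ we have $A=A^*=0$. Since $\int_0^1k=-1$,
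$$U_\pm(\mathbf 0)=1,\qquad\log U_\pm(\mathbf 1)=n\big(|s|-\lambda s^2+O(|s|^3)\big).$$
For small $s<0$, we have $y[S]=s(k+O(s))\asymp|s|$. Integrating in $x_1$ gives $U_\pm(x^p)-1\asymp p|s|$. Since $n|s|\ge1$, (2.3) gives $u_0(p)\asymp p|s|e^{-n|s|}$. Lemma 2.1 now yields
$$\log\frac{u_m(p)}{u_0(p)}=\lambda ns^2+O(1+n|s|^3).$$
As $n|s|^3\ge1$, this proves the theorem. ∎

## 5. Deleterious alleles: strong selection

A change of measure turns the fixation of a deleterious allele into a selective sweep. Sweeps in neighbouring demes are separated by delays of order $\log|s|/|s|$, a time scale studied in [4] for additive selection. With dominance, these delays contribute a power of $|s|$ to the likelihood ratio.

*Proof of Theorem 2.5.* Constants depend only on $n$, $(a_{ij})$, $m$ and $h$. Write $\sigma=-s$, $F=-G$ and $\rho=\frac12\min(h,1-h)$. Then
$$4\rho\sigma\le F'\le2\sigma,\qquad F''=2\sigma(1-2h).$$
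For $p\le1/\sigma$ and $\sigma$ large, (2.2) gives
$$u_0(p)\asymp u_\infty(p)\asymp\sigma p\,e^{-n\sigma}. \tag{5.1}$$

**Step one: change of measure.** Let $\psi(x)=1+F'(0)\int_0^xe^F$ and $z=\psi'/\psi>0$. Then $\ell\psi=0$, $z(0)=F'(0)$ and $z'=z(F'-z)$. Consequently
$$F'(x)-z(x)=F''\int_0^x\exp\Big(-\int_t^xz\Big)\,dt .$$
So $z'$ has the sign of $F''$, and $z(x)$ lies between $F'(0)$ and $F'(x)$. In particular $z\ge4\rho\sigma$. The same formula then gives $z=F'+O(1)$, and hence $\psi\asymp e^F$.

The function $f=\prod_i\psi(x_i)$ satisfies $Lf=-\mathcal Df$, where
$$\mathcal D(x)=\frac m2\sum_{i,j}a_{ij}(x_i-x_j)\big(z(x_i)-z(x_j)\big).$$
Every non-zero summand has the sign of $1-2h$.

Let $\mathbb Q$ be the law of (2.1) with $G'/2$ replaced by $\beta=z-F'/2$. For large $\sigma$,
$$\rho\sigma\le\beta\le\sigma.$$
By Girsanov's theorem, the density of $\mathbb Q$ with respect to $\mathbb P$ up to time $t$ is
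$$\frac{f(X_t)}{f(X_0)}\exp\Big(\int_0^t\mathcal D(X_r)\,dr\Big).$$
The proof of convergence in Lemma 2.1 also applies under $\mathbb Q$.

Put $\mathcal F=\{X_t\to\mathbf 1\}$ and $J=\int_0^\infty|\mathcal D(X_t)|\,dt$. Express $\mathbb P(Y_t>n-\frac12)$ as an expectation under $\mathbb Q$ and let $t\to\infty$. Dominated convergence and Fatou's lemma give, respectively,
$$\begin{aligned}u_m(p)&\le Ce^{-n\sigma}\,\mathbb E_{\mathbb Q}[e^{-J};\mathcal F]&&\text{if }h<1/2,\\ u_m(p)&\ge ce^{-n\sigma}\,\mathbb E_{\mathbb Q}[e^{J};\mathcal F]&&\text{if }h>1/2.\end{aligned} \tag{5.2}$$

**Step two: the sweep starts in the first deme.** From now on we work under $\mathbb Q$. Let $\delta=\sigma^{-\rho/9}$, and let $\tau$ be the first time $Y$ reaches $\delta$. The generator maps $1-e^{-\alpha Y}$ to
$$\tfrac12\alpha e^{-\alpha Y}\sum_iH(x_i)\big(2\beta(x_i)-\alpha\big).$$
This gives a submartingale for $\alpha=2\rho\sigma$ and a supermartingale for $\alpha=2\sigma$. Hence
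$$c\sigma p\le\mathbb Q(\mathcal F)\le\mathbb Q(\tau<\infty)\le C\sigma p. \tag{5.3}$$
Before $\tau$, the drift of $Y$ is at least $\rho\sigma Y/2$. On $\{\tau=\infty\}$ we have $Y_t\to0$. Therefore
$$\mathbb E_{\mathbb Q}\int_0^\tau Y_t\,dt\le\frac{2\delta}{\rho\sigma}\,\mathbb Q(\tau<\infty)\le C\delta p .$$
Put $Z=Y-X_1$. The process $1-e^{-2\sigma Z}$ starts at zero and has drift at most $C\sigma Y$. Thus
$$\mathbb Q(\tau<\infty,\ Z_\tau>1/\sigma)\le C\delta\sigma p. \tag{5.4}$$

**Step three: the other demes lag behind.** Restart the process from any state with $Y=\delta$ and $Z\le1/\sigma$, so that $X_1\ge\delta/2$. Let $T=(\log\sigma)/(2\sigma)$.

The drift of $Z$ is at most $\sigma Z+C$, so $\mathbb E_{\mathbb Q}Z_t\le C\sigma^{-1/2}$ for $t\le T$. Hence $\int_0^TZ\,dt\le T/4$, except with probability $C\sigma^{-1/2}$.

Until $X_1$ falls to $\delta/8$, Itô's formula gives
$$d\log X_1\ge\big(\rho\sigma(1-X_1)-C/\delta\big)\,dt+dN,$$
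where the martingale $N$, stopped at that time, has quadratic variation at most $8t/\delta$. By Doob's inequality, $\sup_{t\le T}|N_t|\le\frac12$, except with probability $CT/\delta$. For large $\sigma$ we also have $CT/\delta\le\frac12$. On this event,
$$\log X_1(t)\ge\log(\delta/2)-1+\rho\sigma\int_0^t(1-X_1)\,dr .$$
Since $\delta/(2e)>\delta/8$, the process is not stopped before $T$. Using $X_1\le1$, we obtain for large $\sigma$
$$\int_0^T(1-X_1)\,dt\le\frac{(\rho/9)\log\sigma+2}{\rho\sigma}\le\frac T4 .$$

Both exceptional probabilities are $O(\delta)$. Choose $j\ne1$ with $a_{1j}>0$. Outside the exceptional events, $\int_0^T(X_1-X_j)\,dt\ge T/2$, and so $\int_0^T(X_1-X_j)^2dt\ge T/4$. Since $z=F'+O(1)$,
$$J\ge ma_{1j}\big(|F''|T/4-CT\big)\ge c_1\log\sigma$$
for some $c_1>0$.

The strong Markov property at $\tau$, together with (5.3) and (5.4), now gives
$$\mathbb Q(J<c_1\log\sigma\mid\mathcal F)\le C\delta.$$
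Insert this and (5.3) into (5.2), and compare with (5.1). The theorem follows for any $c<\min(c_1,\rho/9)$. ∎

## 6. Advantageous alleles

In this section we prove Theorem 2.6. While the allele is rare in a large island model, emigrants found nearly independent colonies. This is the virgin island picture of [5, 6]. It suggests approximating the extinction probability by a product over demes, which we justify directly.

Put $g=G'$, and let $0<g_-<g_+$ be its extreme values on $[0,1]$. The function $g$ is increasing if $h<1/2$ and decreasing if $h>1/2$.

### 6.1. A boundary value problem

**Lemma 6.1.** For each $m\ge0$ there are a constant $c_m$ and a smooth positive function $y_m$ on $[0,1]$ such that
$$y_m'=y_m(y_m-g)+\frac{2m(y_m-c_m)}{1-x},\qquad y_m(0)=y_m(1)=c_m. \tag{6.1}$$
For $m>0$ we have $g_-\le y_m\le g_+$. If $h<1/2$ and $0\le m<\tilde m$, then $y_m>y_{\tilde m}>g(0)$ on $[0,1]$. If $h>1/2$, these two inequalities are reversed.

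*Proof.* **Existence.** For $m=0$, take $y_0=-\varphi'/\varphi$. For $m>0$ and $c\in[g_-,g_+]$, consider
$$(1-x)(\Phi''+g\Phi')=2m(\Phi'+c\Phi). \tag{6.2}$$
Its only finite singular point is the regular singular point $x=1$, with exponents $0$ and $1-2m$. Since $1-2m$ is not a positive integer, the Frobenius method gives an entire solution with $\Phi(1)=1$, depending continuously on $c$.

On the largest interval ending at $1$ on which $\Phi>0$, the function $y=-\Phi'/\Phi$ solves the differential equation in (6.1), with $y(1)=c$. For $x<1$, we have $y'>0$ wherever $y>g_+$, and $y'<0$ wherever $0<y<g_-$. As $y(1)\in[g_-,g_+]$, it follows that $g_-\le y\le g_+$ throughout. In particular, $\Phi$ has no zero in $[0,1]$.

The continuous function $c\mapsto y(0)-c$ is non-negative at $g_-$ and non-positive at $g_+$. Let $c_m$ be one of its zeros.

**Comparison with $g(0)$.** Assume $h<1/2$, and write $y=y_m$, $c=c_m$. With
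$$I(x)=(1-x)^{2m}\exp\Big(-\int_0^x(y+c-g)\Big),$$
equation (6.1) becomes $(I(y-c))'=Ic\,(c-g)$. The function $I(y-c)$ vanishes at both endpoints, and $c-g$ is strictly decreasing. So $c-g$ changes sign inside $(0,1)$, from positive to negative. Hence $c>g(0)$, and $y>c$ on $(0,1)$.

**Monotonicity in $m$.** Write $\tilde y=y_{\tilde m}$, $\tilde c=c_{\tilde m}$ and $r=y/\tilde y$. Then
$$\frac{r'}{r}=\tilde y\,(r-1)+\frac{2\tilde m\tilde c\,(r-r(0))-2(\tilde m-m)(y-c)}{(1-x)\,y}.$$
Suppose that $r_*=\min r\le1$. Since $r(0)=r(1)$, the minimum is attained at some $x_0\in[0,1)$. Both $r-1$ and $r-r(0)$ are at most $r-r_*$, and $y>c$ on $(0,1)$. Thus $r'<C(r-r_*)$ immediately to the right of $x_0$. This forces $r<r_*$ there, a contradiction. Hence $y>\tilde y$.

For $h>1/2$, reverse the signs and use the maximum of $r$. ∎

### 6.2. Proof of Theorem 2.6

Constants depend only on $(s,h,m)$. Let $\Phi_m(x)=\exp(-\int_0^xy_m)$ and $\Pi=\prod_i\Phi_m(x_i)$. By (6.2), $\ell\Phi_m=mx(c_m-y_m)\Phi_m$. Therefore
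$$L\Pi=-m\,\bar x\,\Pi\sum_i\big(y_m(x_i)-c_m\big).$$
Put $\alpha=g_-/2$. Since $\Pi\le e^{-2\alpha Y}$ and $|y_m-c_m|\le CH$,
$$|L\Pi|\le\frac Cn\,e^{-\alpha Y}\sum_iH(x_i)\le\frac{C'}n\,L\big(1-e^{-\alpha Y}\big).$$
Apply Dynkin's formula to $\Pi$ and to $1-e^{-\alpha Y}$, and let $t\to\infty$. This gives
$$\big|1-u_m(p)+u_m(p)\Phi_m(1)^n-\Phi_m(p)\big|\le C'u_m(p)/n .$$
Hence, as $n\to\infty$,
$$u_m(p)=(1-\Phi_m(p))(1+o(1)),$$
uniformly in $p\in(0,1]$. By (2.3), the same holds for $m=0$. Laplace's method in (2.2) gives
$$u_\infty(p)=(1-e^{-g(0)p})(1+o(1)),$$
again uniformly in $p$.

By Lemma 6.1, the four functions
$$1-\Phi_0(p),\qquad1-\Phi_m(p),\qquad1-\Phi_{\tilde m}(p),\qquad1-e^{-g(0)p}$$
are ordered as claimed. Each is $O(p)$, and consecutive ones differ by at least a positive multiple of $p$. The inequalities therefore hold for all large $n$. ∎

## 7. Closing remarks and future research

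The two classical limits do not in general bound the fixation probability of a deleterious allele, even up to a constant factor. The effect is of second order in $s$, which is why first-order effective diffusions miss it, but it accumulates over the demes. The fixation probabilities involved are small, and our results concern their ratios.

Two finer questions remain open. First, we expect (2.4) to hold for every $s<0$ and every $m>0$. We have proved it when $m$ is small given $s$, and, for $h\in[0,1]$, when $|s|$ is small given $m$. Second, Theorem 2.6 requires many demes. We do not know whether (SB) holds for advantageous alleles with partial dominance in every finite island model.

## Appendix A. Auxiliary results

### A.1. Deferred proofs for Section 2

*Proof of Lemma 2.1.* Constants here do not depend on $m$. Let $\alpha=1+\|G'\|_\infty$. Migration preserves $Y$, so
$$Le^{\alpha Y}\ge\tfrac12\sum_iH(x_i).$$
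Thus $e^{\alpha Y_t}$ is a bounded submartingale, $Y_t$ converges almost surely, and
$$\mathbb E\int_0^\infty\sum_iH(X_i)\,dt\le C. \tag{A.1}$$
Moreover,
$$L\sum_ix_i^2=\sum_iH(x_i)\big(1+x_iG'(x_i)\big)-m\sum_{i,j}a_{ij}(x_i-x_j)^2 .$$
Since the graph is connected, this and (A.1) give
$$\mathbb E\int_0^\infty\sum_i(X_i-\bar X)^2\,dt\le C/m. \tag{A.2}$$
By (A.1) and (A.2), $X_t$ almost surely approaches $\{\mathbf 0,\mathbf 1\}$ along some sequence of times tending to infinity. Hence $Y_t$ tends to $0$ or $n$, which proves convergence. The comparison follows by letting $t\to\infty$ in $\mathbb EU(X_t)\ge U(x^p)$, or in the reverse inequality.

For the limit $m\to0$, take $f=\prod_i\varphi(x_i)$. Then
$$Lf=mf\sum_{i,j}a_{ij}(x_j-x_i)\xi(x_i),$$
so $|Lf|\le Cm\sum_iH(x_i)$. Dynkin's formula, (A.1) and (2.3) give $u_m=u_0+O(m)$.

For the limit $m\to\infty$, take $f=\int_0^{\bar x}e^{-nG}$. Then
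$$Lf=\frac{e^{-nG(\bar x)}}{2n}\sum_iH(x_i)\big(G'(x_i)-G'(\bar x)\big).$$
The Cauchy–Schwarz inequality with (A.1) and (A.2) gives $u_m=u_\infty+O(m^{-1/2})$. ∎

*Proof of Lemma 2.2.* By (2.3), $u_0\asymp pe^{ns}$. The numerator of $u_\infty$ is of order $p/n$. Integrating over $[1-1/n,1]$ shows that its denominator is at least $ce^{-ns}/n$. This proves the first bound. If $h\le1$, then
$$G(x)/s=1-(1-x)\big(1+(1-2h)x\big)\le1\quad\text{on }[0,1].$$
The denominator is then at most $e^{-ns}$, which proves the second bound. ∎

### A.2. The sign of $\kappa$

**Lemma A.1.** For $s<0$, the constant $\kappa$ has the sign of $2h-1$.

*Proof.* Put $\sigma=-s$, $b=\sigma(2h-1)$ and $\beta(x)=b(1-2x)$. Then $-G'=\sigma+\beta$, so
$$\chi'=-z_0+(\sigma+\beta)(1-\chi).$$
Define
$$D(x)=\chi(x)-\chi(1-x),\qquad P(x)=\sigma\big(2-\chi(x)-\chi(1-x)\big)-2z_0 .$$
Using $\beta(1-x)=-\beta(x)$, we find
$$D'=P-\beta D,\qquad P'=\sigma^2D-\beta P-2z_0\beta .$$
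Since $(bH)'=\beta$, the function $V=e^{bH}D$ satisfies
$$-V''+\sigma^2V=2z_0\,b\,(1-2x)\,e^{bH},\qquad V(0)=V(\tfrac12)=0 .$$
As $z_0>0$, the maximum principle shows that $V$, and hence $D$, has the sign of $b$ throughout $(0,\frac12)$. The claim follows from
$$\kappa=\int_0^{1/2}\frac{1-2x}{H(x)}\,D(x)\,dx. \qquad ∎$$

**Remark A.2.** As $s\uparrow0$ we have $z_0\sim\sigma$, and the equation for $V$ gives $D\sim\sigma b\,H(x)(1-2x)/3$. Hence $\kappa\sim(2h-1)s^2/18$. This agrees with $\lambda\sim(2h-1)m/18$ as $m\downarrow0$, which was obtained independently in Section 4.
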